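# Completeness for Continuous Graph Algebras with Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Completeness theorems for Kleene algebra and its variants are proved one structure at a time: words, multisets, trees, series-parallel pomsets. We give one quasi-equational axiomatisation, defined for every theory in the continuous algebra framework of Mulder, Pous and Wagemaker, and prove a completeness theorem for it in the algebra of all finite labelled graphs. It derives every valid inequation $e\le f$ where $e$ is an arbitrary fixpoint expression and $f$ has *bounded alternation*. This condition holds whenever $f$ can be parsed in monadic second-order logic. Moreover, every language of bounded clique-width definable in counting monadic second-order logic is denoted by an expression satisfying it. The theorem also holds under hypotheses of the forms $a\le t$ and $g\le 0$, with $g$ of bounded alternation.

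## 1 Introduction

Kleene algebra (KA) derives all valid inclusions between regular expressions from a few equations and an induction principle [17]. Similar theorems hold for multisets [20], trees [13], series-parallel pomsets [18], series-parallel graphs [10], and traces with transitive commutation [26]. There are also tools for extending such theorems with hypotheses [9, 21, 5]. Each base case, however, needs its own axioms and its own proof.

Mulder, Pous and Wagemaker [19] gave these settings a common semantics in continuous algebras. Their common *naive* axiomatisation is sound, but it is already incomplete on words. They point out that no axiomatisation can be expected to cover every instance. This leaves the question of how far a single one can go.

A natural target is the class of graph languages of bounded clique-width that are definable in counting monadic second-order logic (CMSO) [7]. It contains the recognisable languages of words, trees, traces and series-parallel pomsets. Regular expressions and grammars have been designed for the special case of tree-width two [8, 3], and we know of no complete axiomatisation even for those.

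We add to the naive axiomatisation one scheme, *contextual induction*, and call the result $Q$. In the algebra of all finite labelled graphs, we prove
$$Q,H\vdash e\le f\iff H\models e\le f$$
for every $e$ and every $f$ of bounded alternation. Here $H$ may contain hypotheses $a\le t$, with $a$ a letter and $t$ a term, and Hoare hypotheses $g\le0$, with $g$ of bounded alternation. Every language in the target class is denoted by such an $f$.

The difficulty is that $e$ and $f$ may build the same graph in unrelated orders, using unrelated interfaces. We describe each intermediate graph built by $e$ through boundedly many fragments of a derivation of $f$. We then show that these descriptions can be chosen so that they compose provably.

The closest earlier results are complete cyclic and sequent systems for inductive predicates in separation logic [15, 24, 12], which concern heaps of bounded tree-width. Our nonterminals for derivations with a hole adapt the strong wand of [24] and the context predicates of [11]. Bounded alternation adapts Hashiguchi's rank of trace languages [14] and the dealternation of Bojańczyk and Pilipczuk [2], whose factors we also use. Contextual induction is a quasi-equational special case of Scott induction [1].

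**Contributions.** We define $Q$ for arbitrary theories and give a general criterion for derivability (Section 3). We introduce graph algebras and state the completeness theorem (Section 4), which we then prove (Section 5). We show that it covers all parsable expressions and all definable languages of bounded clique-width (Section 6). Auxiliary proofs are in the appendices.

**On the restriction to right-hand sides.** Bounded alternation constrains the way $f$ builds its graphs. Some constraint of this kind is unavoidable: no sound, recursively enumerable axiomatisation is complete for all expressions $f$ whose language merely happens to be definable (Proposition 6.4).

## 2 Preliminaries

We use the framework of [19], with sorts. Fix a signature and a set $E$ of term equations in which each variable occurs exactly once on each side. *Expressions* are built from variables and symbols using $0$, $+$ and least fixpoints $\mu x.e$. An *atom* is a term modulo $E$. An expression $e$ denotes a regular set of terms, the *terms of $e$*. We write $[\![e]\!]$ for the set of their atoms.

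A *continuous model* is a model of $E$ whose sorts are complete lattices and whose operations preserve all joins in each argument. Given a set $H$ of inequations, $H\models e\le f$ means that every valuation into a continuous model that satisfies $H$ also satisfies $e\le f$.

A set $L$ of atoms is *$H$-closed* if $C[\![h']\!]\subseteq L$ implies $C[\![h]\!]\subseteq L$, for each $h\le h'$ in $H$ and each term $C$ with one hole. Sorts play no role in the proof of the following result.

**Theorem 2.1** ([19, Theorem 4.1]). *We have $H\models e\le f$ if and only if every $H$-closed language containing $[\![f]\!]$ contains $[\![e]\!]$.*

The *naive axiomatisation* consists of $E$, the semilattice laws, distributivity of the symbols over finite sums, and the axioms making $\mu x.e$ a least prefixpoint.

A *grammar* has finitely many sorted nonterminals and finitely many rules $A\to s(A_1,\dots,A_m)$ or $A\to a$, where $s$ is a symbol and $a$ a variable. By Bekić's lemma, each nonterminal has an expression $\hat A$ whose terms are those derived from $A$. The naive axioms prove that these expressions form the least solution of the inequations $s(\hat A_1,\dots,\hat A_m)\le\hat A$ and $a\le\hat A$. Conversely, every expression is provably equal to some $\hat A$ with the same terms.

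A *context* is a term with holes, each occurring once, whose other leaves may be expressions. We write $\equiv$ for equality modulo $E$, treating those expressions as variables.

## 3 Axiomatisation

In this section the signature and $E$ are arbitrary.

### 3.1 Contextual induction

**Definition 3.1.** Fix a grammar. A *claim* is a formal inequation $C[A]\le g$, where $C$ is a context with one hole, $A$ a nonterminal and $g$ an expression. Let $\mathcal C$ be a finite set of claims. Suppose that for each claim $C[A]\le g$ in $\mathcal C$ and each rule for $A$, a *premise* is chosen as follows.

- For $A\to a$, the premise is $C[a]\le g$.
- For $A\to s(A_1,\dots,A_m)$, it is $D[g_1,\dots,g_m]\le g$, where the $C_i[A_i]\le g_i$ are claims in $\mathcal C$ and $D$ is a context with
$$C[s(x_1,\dots,x_m)]\equiv D[C_1[x_1],\dots,C_m[x_m]].$$

For each claim $C[A]\le g$ in $\mathcal C$, the Horn sentence with all these premises and conclusion $C[\hat A]\le g$ is an instance of *contextual induction*.

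Let $Q$ be the naive axiomatisation together with these instances. We write $H\vdash e\le f$ for derivability from $Q$ and $H$, omitting $H$ when it is empty. The claims $B\le\hat B$, for all nonterminals $B$, have provable premises, so we include them tacitly.

**Proposition 3.2.** *If $H\vdash e\le f$, then $H\models e\le f$.*

The proof only needs finite meets and residuals of contexts. When these are available as operations, the scheme therefore follows from the naive axioms, much as in Pratt's action logic [22].

**Example 3.3.** On monoids, take the rules $A\to1$, $A\to Y\cdot A$, $Y\to y$ and the claims $A\cdot h\le z$, $Y\le y$. We obtain the KA axiom $h+yz\le z\Rightarrow y^*h\le z$. The symmetric instance gives the other induction axiom for $\mu x.1+xy$, and the two axioms show that both stars coincide. Thus $Q$ derives the axioms of KA, commutative KA and bi-KA in their respective signatures.

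### 3.2 Certificates

**Definition 3.4.** Fix hypotheses $H$ and a set $\mathcal P$ of expressions. A *$\mathcal P$-certificate* for $u\le f$, where $u$ is a term, labels each subterm occurrence $v$ of $u$ with some $P_v\in\mathcal P$, so that

1. $H\vdash a\le P_v$ if $v$ is a variable $a$;
2. $H\vdash s(P_{v_1},\dots,P_{v_m})\le P_v$ if $v=s(v_1,\dots,v_m)$;
3. $H\vdash P_u\le f$.

**Lemma 3.5.** *If $\mathcal P$ is finite and $u\le f$ has a $\mathcal P$-certificate for every term $u$ of $e$, then $H\vdash e\le f$.*

**Example 3.6.** Consider monoids with additional free symbols, an instance proposed in the conclusion of [19]. Let $f$ be an expression whose only fixpoints are stars. View $f$, and each argument of a free symbol in $f$, as a regular expression over variables and subexpressions headed by free symbols. Take an automaton for each, and let $P_{pq}$ be a regular expression for the words leading from state $p$ to state $q$.

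If the atom of $u$ lies in $[\![f]\!]$, fix accepting runs for it and for all the words nested in it. Each subterm of $u$ spells a factor of one of these words. Label it with $P_{pq}$, where $p$ and $q$ are the states surrounding that factor. The certificate conditions follow from completeness of KA and monotonicity. Hence $[\![e]\!]\subseteq[\![f]\!]$ implies $\vdash e\le f$, for every $e$.

## 4 Graph algebras

### 4.1 Operations and terms

Fix a finite set $\Lambda$ of edge labels. A *sort* is a finite set of positive integers, called *colours*. Other finite sets serve as sorts through a fixed coding.

A *graph* of sort $K$ has a finite set of vertices, each carrying a letter and a colour in $K$. Each ordered pair of distinct vertices has a label $\lambda(x,y)\in\Lambda$. The *link* from $x$ to $y$ is the pair $(\lambda(x,y),\lambda(y,x))$. Taking $\Lambda=\{0,1\}$ gives directed graphs.

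An *operation* $s:K_1\times\dots\times K_m\to K$ consists of

- a recolouring map $K_1\uplus\dots\uplus K_m\to K$, and
- a label in $\Lambda$ for each ordered pair of colours from different summands.

It takes the disjoint union of its arguments, labels the new pairs according to their colours, and then recolours. For $m=0$ it yields the empty graph. These are the operations of Wanke [25], with arbitrary arities.

Operations are closed under composition. We take all of them as our signature. The set $E$ equates two terms in which the same variables occur exactly once whenever they define the same operation.

Letters are variables of sort $\{1\}$, each standing for a single vertex. A term over letters evaluates to a graph whose vertices are its letter leaves. It is equal modulo $E$ to a single operation applied to those leaves, so atoms are exactly graphs up to isomorphism. From now on, the expressions we compare have only letters as free variables.

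A term has *width at most $k$* if its sorts are subsets of $\{1,\dots,k\}$ and its operations have at most $k$ arguments. A set of graphs has bounded clique-width exactly when it is obtained from terms of bounded width.

**Example 4.1.** With one colour we have sequential composition, which adds all edges from the first argument to the second, and parallel composition, which adds none. They generate words, multisets and series-parallel pomsets. With letters as colours, concatenation of the dependence graphs of traces is an operation. Hyperedge replacement acts by operations on incidence graphs, when colours record attachments to the sources.

### 4.2 Bounded alternation

Write $V_v$ for the set of vertices of a subterm $v$. The *alternation* of $J\subseteq V_t$ in a term $t$ is the least number of edges to delete from the syntax tree of $t$ in order to disconnect $J$ from $V_t\setminus J$.

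**Definition 4.2.** A term $t$ *$n$-matches* a term $u$ if their graphs can be identified by an isomorphism under which $V_v$ has alternation at most $n$ in $t$, for every subterm $v$ of $u$.

An expression $f$ has *bounded alternation* if for every $k$ there is an $n$ such that each term of width at most $k$ with value in $[\![f]\!]$ is $n$-matched by a term of $f$.

**Example 4.3.** In a term built by sequential composition, subterms spell factors. Such a term is therefore 2-matched by the right-nested term for the same word. By contrast, $\mu x.1+axb$ has unbounded alternation: separating $a^n$ from $b^n$ in its term for $a^nb^n$ takes at least $n$ deletions.

**Theorem 4.4.** *Let $H$ be a finite set of hypotheses, each of the form $a\le t$ with $a$ a letter and $t$ a term, or $g\le0$ with $g$ of bounded alternation. For every expression $e$ and every expression $f$ of bounded alternation,*
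$$H\vdash e\le f\iff H\models e\le f.$$

## 5 Completeness

### 5.1 Full graphs and views

A graph is *full* if it uses every colour of its sort. An operation can be read off from its result on one tuple of disjoint full graphs. This gives a principle that we use repeatedly.

> **(U)** Suppose that the same variables occur exactly once in each of two terms. If the terms yield the same graph, vertex for vertex, on one tuple of disjoint full graphs, then they are equal modulo $E$.

The *full version* of a term restricts the sort of each subterm to the colours it uses. Each operation $s$ is thereby replaced with a restriction $s'$. Writing $\iota$ for inclusions of sorts, we have
$$s(\iota(x_1),\dots,\iota(x_m))\equiv\iota(s'(x_1,\dots,x_m)).\tag{1}$$

Likewise, the *full version* of a grammar has a nonterminal $A^L$ for each subset $L$ of the sort of $A$. A rule $A\to s(A_1,\dots,A_m)$ gives the rules $A^L\to s'(A_1^{L_1},\dots,A_m^{L_m})$, where $L$ is the image of the $L_i$. A rule $A\to a$ gives $A^{\{1\}}\to a$. This grammar derives exactly the full versions of the original terms. By (1), contextual induction on the claims $\iota(A^L)\le\hat A$ gives
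$$\vdash\iota(\hat A^L)\le\hat A.\tag{2}$$

Fix a graph $G$ and a set $J$ of its vertices. Two vertices of $J$ are *$J$-twins* if they have the same colour in $G$ and the same link to each vertex outside $J$. A *view* on $J$ is the subgraph induced by $J$, with a new colouring in which vertices of equal colour are $J$-twins. For instance, every subterm of a term for $G$ evaluates to a view. The *coarsest view* $W_J$ is the full view with one colour per twin class.

**Lemma 5.1.** *If $G_1,\dots,G_m$ are full views on disjoint sets with union $J$, then $W_J=s(G_1,\dots,G_m)$ for some operation $s$.*

*Proof.* Vertices of equal colour in $G_i$ are $J$-twins, which defines the recolouring. For $i\ne j$, the link from a vertex of $G_i$ to a vertex of $G_j$ is unchanged when either vertex is replaced with one of the same colour. This defines the edge labels. ∎

### 5.2 Derivations with a hole

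In this subsection and the next, fix the full version of a grammar. Write $K_A$ for the sort of $A$.

A *shape* from $A$ to $B$ is a pair $\sigma=(\phi,\Pi)$. Here $\phi:K_B\to K_A$ is a map, and $\Pi$ is a set of *profiles* $(c,\ell)$, with $c\in K_A$ and $\ell:K_B\to\Lambda^2$. There are finitely many shapes.

A shape describes a derivation from $A$ with a hole $B$. The map $\phi$ recolours the content of the hole. A profile records the final colour of a surrounding vertex and its links to the hole. Accordingly, let $F_\sigma:\Pi\times K_B\to K_A$ recolour $(c,\ell)$ to $c$ and $b$ to $\phi(b)$, with link $\ell(b)$ from $(c,\ell)$ to $b$.

Given also a shape $\tau=(\phi',\Pi')$ from $B$ to $B'$, define an operation $\odot$ on $\Pi\times\Pi'$. It recolours
$$(c,\ell)\in\Pi\ \text{ to }\ (c,\ell\circ\phi'),\qquad(c',\ell')\in\Pi'\ \text{ to }\ (\phi(c'),\ell'),$$
with link $\ell(c')$ from the former to the latter. Its target sort is the image $\Pi''$ of this recolouring, and we set $\sigma\tau=(\phi\circ\phi',\Pi'')$. Unfolding the definitions shows that composition of shapes is associative and that
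$$F_\sigma(x,F_\tau(y,z))\equiv F_{\sigma\tau}(x\odot y,z),\qquad(x\odot y)\odot z\equiv x\odot(y\odot z).\tag{3}$$

A *step* is a rule $A\to s(A_1,\dots,A_m)$ together with an index $i$. It has a shape $\sigma$ from $A$ to $A_i$: the map $\phi$ is the recolouring of argument $i$, and $\Pi$ collects the profiles that $s$ gives to the colours of the other arguments. Let $s^i$ link those other arguments as $s$ does, and recolour them by their profiles. Then
$$s(x_1,\dots,x_m)\equiv F_\sigma(s^i(\vec x_{\ne i}),x_i).\tag{4}$$

Extend the grammar with a nonterminal $M_\sigma$ of sort $\Pi$ for each shape $\sigma=(\phi,\Pi)$. For each step of shape $\sigma$ and each composable $\tau$, add the rules
$$M_\sigma\to s^i(\vec A_{\ne i}),\qquad M_{\sigma\tau}\to s^i(\vec A_{\ne i})\odot M_\tau,\tag{5}$$
reading the second right-hand side as a single composite operation.

**Lemma 5.2.** *For $\sigma$ from $A$ to $B$ and $\tau$ from $B$ to $B'$,*
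$$\vdash F_\sigma(\hat M_\sigma,\hat B)\le\hat A\qquad\text{and}\qquad\vdash\hat M_\sigma\odot\hat M_\tau\le\hat M_{\sigma\tau}.$$

### 5.3 Pieces

Fix a derivation tree $t$, that is, a term whose nodes are annotated with nonterminals according to the rules. Let $T_\alpha$ be the set of nodes of the subtree at $\alpha$. A *piece* is a set $T_\alpha$, or a set $T_\alpha\setminus T_\beta$ with $\beta$ a proper descendant of $\alpha$.

Each piece $p$ has a graph $G_p$ on its letter leaves and an expression $h_p$.

- If $p=T_\alpha$, then $G_p$ is the value of this subtree. We set $h_p=\hat A$, for the nonterminal $A$ at $\alpha$.
- If $p=T_\alpha\setminus T_\beta$, the path from $\alpha$ to $\beta$ is a sequence of steps. Apply the operation $s^i$ of each step to the values of its side subtrees, and let $G_p$ be the $\odot$-product of the results. We set $h_p=\hat M_\sigma$, where $\sigma$ is the product of the shapes of the steps.

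In the second case, (3) and (4) give $G_{T_\alpha}=F_\sigma(G_p,G_{T_\beta})$. So in both cases $G_p$ is a view of the graph of $t$. It is full because $s^i$ and $\odot$ are surjective on colours.

**Lemma 5.3** (Merging). *Let $p_1,\dots,p_r$ be disjoint pieces inside a piece $p$, together containing all its letter leaves. There is an operation $s$ such that*
$$G_p=s(G_{p_1},\dots,G_{p_r})\qquad\text{and}\qquad\vdash s(h_{p_1},\dots,h_{p_r})\le h_p.$$

The next lemma splits all sets of vertices into pieces in a mutually compatible way. Let $d$ bound the arities in the grammar.

**Lemma 5.4** (Splitting). *One can assign to each $J\subseteq V_t$ a family $\mathcal F(J)$ of disjoint pieces, whose letter leaves together form $J$, so that:*

1. *if $J\subseteq J'$, each piece of $\mathcal F(J)$ lies in a piece of $\mathcal F(J')$;*
2. *if $J\cap J'=\emptyset$, the pieces of $\mathcal F(J)$ are disjoint from those of $\mathcal F(J')$;*
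3. *if $J$ has alternation at most $n$, then $|\mathcal F(J)|\le(d+1)(4n+1)$.*

### 5.4 From matchings to certificates

**Proposition 5.5.** *For every expression $f$ and all $k,n$, there is a finite set $\mathcal P$ with the following property. If a term $u$ of width at most $k$ is $n$-matched by a term of $f$, then $u\le f$ has a $\mathcal P$-certificate, without hypotheses.*

*Proof.* Write $f=\hat A_0$ and apply Sections 5.2 and 5.3 to the full version of its grammar.

*The set $\mathcal P$.* A *pattern* is an expression $R(h_1,\dots,h_r)$, where $r\le(d+1)(4n+1)$, each $h_j$ is some $\hat A^L$ or $\hat M_\sigma$, and $R$ is an operation whose target sort is a subset of $\{1,\dots,k\}$. There are finitely many patterns.

We define a new finite grammar. It has a nonterminal $Z_{C,g}$ of sort $L$ for each $L\subseteq\{1,\dots,k\}$, each pattern $g$, and each unary operation $C$ from $L$ to the sort of $g$. Its rules are:

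- $Z_{C,g}\to a$, whenever $a$ is a letter of $f$ and $\vdash C(a)\le g$;
- $Z_{C,g}\to s(Z_{C_1,g_1},\dots,Z_{C_m,g_m})$ with $m\le k$, whenever some operation $D$ satisfies
$$C(s(\vec x))\equiv D(C_1(x_1),\dots,C_m(x_m))\quad\text{and}\quad\vdash D(g_1,\dots,g_m)\le g.\tag{6}$$

Contextual induction immediately gives
$$\vdash C(\hat Z_{C,g})\le g.\tag{7}$$
Let $\mathcal P$ consist of the expressions $\iota(\hat Z_{C,g})$, where $\iota$ is an inclusion between subsets of $\{1,\dots,k\}$.

*The labels.* Suppose that $u$ is $n$-matched by a term of $f$. Let $u'$ be the full version of $u$, and let $t$ be a derivation tree for the full version of the matching term. They have a common value $G$.

For a subterm $v$ of $u'$, let $W_v$ be the coarsest view on $V_v$. Name each twin class by the least colour it receives in the value of $v$. By Lemma 5.1 there are operations $C_v$ and $R_v$ such that $C_v$ maps the value of $v$ to $W_v$, and
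$$W_v=R_v\big((G_p)_{p\in\mathcal F(V_v)}\big).$$
By Lemma 5.4(3), the expression $g_v=R_v\big((h_p)_{p\in\mathcal F(V_v)}\big)$ is a pattern. Put $Z_v=Z_{C_v,g_v}$. We show that these nonterminals annotate $u'$ according to the rules above.

*Inner nodes.* Let $v=s(v_1,\dots,v_m)$. Lemma 5.1 gives an operation $D$ with $W_v=D(W_{v_1},\dots,W_{v_m})$. Both sides of the equation in (6) map the values of the $v_i$ to $W_v$. These values are full, so the equation holds by (U).

For the inequation in (6), let $\mathcal E$ be the union of the families $\mathcal F(V_{v_i})$. By Lemma 5.4, its pieces are disjoint, they cover $V_v$, and each lies in a piece of $\mathcal F(V_v)$. For $p\in\mathcal F(V_v)$, apply Lemma 5.3 to the pieces of $\mathcal E$ inside $p$, obtaining an operation $s_p$.

The composites $D\circ(R_{v_1},\dots,R_{v_m})$ and $R_v\circ(s_p)_p$ both have one argument per piece of $\mathcal E$. Both map the full graphs $(G_q)_{q\in\mathcal E}$ to $W_v$. Hence (U) and Lemma 5.3 give
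$$\vdash D(g_{v_1},\dots,g_{v_m})=R_v\Big(\big(s_p((h_q)_{q\in\mathcal E,\,q\subseteq p})\big)_p\Big)\le R_v((h_p)_p)=g_v.$$

*Leaves.* Let $v$ be a letter $a$. Use the same argument with $\mathcal E=\{q\}$, where $q$ is the corresponding leaf of $t$, and with $C_v$ as the first composite. It gives $\vdash C_v(h_q)\le g_v$. Since $\vdash a\le h_q$, we get $\vdash C_v(a)\le g_v$.

*The certificate.* Label the subterm of $u$ corresponding to $v$ with $\iota(\hat Z_v)$, where $\iota$ restores its original sort. The first two certificate conditions follow from the rules just found and (1).

At the root, $W_{u'}=G$ and $C_{u'}$ is the identity. Let $L$ be the sort of $G$. Lemma 5.3 applied to the whole tree, together with (U), gives $\vdash g_{u'}\le\hat A_0^L$. By (7) and (2),
$$\vdash\iota(\hat Z_{u'})\le\iota(g_{u'})\le\iota(\hat A_0^L)\le f.\qquad∎$$

With Lemma 3.5, this already gives a criterion for arbitrary right-hand sides.

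**Corollary 5.6.** *If for some $n$ every term of $e$ is $n$-matched by a term of $f$, then $\vdash e\le f$.*

### 5.5 Adding hypotheses

*Proof of Theorem 4.4.* Soundness is Proposition 3.2. Conversely, assume $H\models e\le f$.

An *expansion* of a term is obtained by repeatedly replacing a leaf $a$ with $t$, for hypotheses $a\le t$. The graph resulting from one replacement depends only on the original graph, the chosen vertex and $t$, so we may also speak of expansions of graphs. Call a graph *null* if it is $C[G_0]$ for some term $C$ with one hole, some hypothesis $g\le0$ and some $G_0\in[\![g]\!]$.

The graphs having an expansion that is null or in $[\![f]\!]$ form an $H$-closed language containing $[\![f]\!]$. By Theorem 2.1, every term $u$ of $e$ thus has an expansion $w$ whose value is null or in $[\![f]\!]$. All these terms $w$ have width at most some fixed $k$.

We construct an expression $f'$ with $H\vdash f'\le f$ whose terms match all the $w$ with a uniform bound. If the value of $w$ lies in $[\![f]\!]$, bounded alternation of $f$ provides a matching term.

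Suppose instead that this value is $C[G_0]$, with $G_0\in[\![g]\!]$. Colour the vertices outside $G_0$ by their profiles in $C$, obtaining a graph $G_1$ whose sort is the set of all possible profiles. Then $C[G_0]=F(G_1,G_0)$, where $F$ ranges over finitely many operations.

For $i=0,1$, we turn $w$ into a term $w_i$ for $G_i$:

- multiply every sort by the sort of $G_i$, and let the operations preserve and otherwise ignore this second component;
- give each leaf in $G_i$ its colour in $G_i$ as second component;
- replace the other leaves with the empty graph;
- project onto the second component at the root.

The width of $w_i$ is at most some fixed $k'$. For every subterm $v$ of $w$, the vertices of $V_v$ lying in $G_i$ form the vertex set of a subterm of $w_i$.

Since $g$ has bounded alternation, $w_0$ is $n$-matched by a term $t_0$ of $g$, with $n$ independent of $w$. Then $F(w_1,t_0)$ is an $(n+2)$-match for $w$. Indeed, to separate $V_v$ it suffices to delete $n$ edges in $t_0$, the edge above $t_0$, and the edge above the relevant subterm of $w_1$.

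Let $\top$ denote all terms of the sort of $G_1$ and of width at most $k'$ over the letters of $e$ and $H$. Put $z_g=\sum_FF(\top,g)$. Then $F(w_1,t_0)$ is a term of $z_g$, and $H\vdash z_g\le0$. So $f'=f+\sum_gz_g$ is as required.

Proposition 5.5 now gives one finite set $\mathcal P$ and a $\mathcal P$-certificate for each $w\le f'$. It restricts to a certificate for $u\le f'$ under $H$: if a leaf $a$ of $u$ was expanded into the subterm $v$ of $w$, then $H\vdash a\le v\le P_v$. Lemma 3.5 yields $H\vdash e\le f'\le f$. ∎

## 6 Examples

### 6.1 Parsable expressions

Call $f$ *parsable* if there are a number $c$ and CMSO formulas $\varphi_{ij}(x,y,\vec Z)$, for $0\le i,j\le c$, with the following property. Take any nonempty graph in $[\![f]\!]$ and any linear order on its vertex set $V$, which the formulas may use. Then there are sets $\vec Z$ and a term of $f$ for this graph, such that:

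- the nodes of the term belong to $V\times\{0,\dots,c\}$, and $(x,0)$ is the leaf of vertex $x$;
- $\varphi_{ij}(x,y,\vec Z)$ holds exactly when $(y,j)$ is the parent of $(x,i)$.

This adapts Courcelle's notion of parsability [6], which underlies his regular graph grammars and the tree-verifiable grammars of [4]. The order allows a parser to serialise parallel components.

**Proposition 6.1.** *Every parsable expression has bounded alternation.*

The axiomatisation $Q$ does not depend on the parser. This has an algorithmic consequence.

**Corollary 6.2.** *A single algorithm decides $[\![e]\!]\subseteq[\![f]\!]$ for all $e$ and all $f$ of bounded alternation, given only $e$ and $f$.*

*Proof.* Search in parallel for a derivation and for a graph in $[\![e]\!]\setminus[\![f]\!]$. Membership is decidable, by computing bottom-up which nonterminals generate which colourings of induced subgraphs. ∎

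### 6.2 Definable languages

**Theorem 6.3.** *Every CMSO-definable language of bounded clique-width, over finitely many letters, is denoted by an expression $f$ of bounded alternation. For this $f$, every valid inequation $e\le f$ is derivable, whatever the width of $e$.*

Every expression denotes a language of bounded clique-width. The theorem therefore covers every definable language that can be denoted at all. Its proof uses the dealternation lemma of Korhonen and Sokołowski [16]. Related logically definable decompositions were recently obtained by Siebertz [23].

### 6.3 Limits

The following are standard consequences of the universality problem for context-free grammars.

**Proposition 6.4.** *No sound, recursively enumerable axiomatisation derives all valid inequations $e\le f$ with $[\![f]\!]$ definable. Nor is there one that is complete for all finite sets of hypotheses $t\le a$, even when $f$ is a letter.*

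*Proof.* Write a context-free grammar over an alphabet $\Delta$ as an expression $f$, using sequential composition. The inequation $\Delta^*\le f$ is valid exactly when the grammar is universal, and then $[\![f]\!]$ is definable.

Alternatively, regard its nonterminals as letters and take a hypothesis $w\le A$ for each production $A\to w$. The least closed language containing the start symbol $S$ consists of the sentential forms. So $\Delta^*\le S$ follows from the hypotheses exactly when the grammar is universal. Universality is not recursively enumerable. ∎

## 7 Conclusion

Contextual induction is defined uniformly for all theories and derives the usual axioms on words, multisets and pomsets. On arbitrary labelled graphs it is complete for right-hand sides of bounded alternation, which denote every definable language of bounded clique-width.

Two limitations remain. Our derivations may use more colours than the inequation they prove, so Theorem 4.4 does not give completeness inside each subsignature. Also, commutative expressions such as $(a\parallel b)^*$ have unbounded alternation, so completeness of $Q$ for commutative KA still rests on Pilling's theorem [20]. A proof covering both would have to combine our certificates with counting.

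## A Proofs for Section 3 (Axiomatisation)

*Proof of Proposition 3.2.* The naive axioms and the deduction rules are sound [19]. Consider an instance of contextual induction and a valuation satisfying its premises.

Contexts preserve joins, so for each nonterminal $A$ there is a largest element $m_A$ satisfying all claims about $A$. For a rule $A\to s(A_1,\dots,A_r)$ and a claim $C[A]\le g$,
$$C[s(m_{A_1},\dots,m_{A_r})]=D[C_1[m_{A_1}],\dots,C_r[m_{A_r}]]\le D[g_1,\dots,g_r]\le g.$$
Hence $s(m_{A_1},\dots,m_{A_r})\le m_A$. Similarly, $a\le m_A$ for each rule $A\to a$. The $m_A$ thus form a prefixpoint, so $\hat A\le m_A$ and every conclusion holds. ∎

*Proof of Lemma 3.5.* Write $e=\hat A_0$. For a term $v$, let $\delta(v)\subseteq\mathcal P$ be the set of root labels of the labellings of $v$ that satisfy the first two certificate conditions. The set $\delta(s(v_1,\dots,v_m))$ depends only on $s$ and the $\delta(v_i)$.

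Form a grammar with a nonterminal $(A,\delta(v))$ for each term $v$ derived from $A$. Its rules are those of the original grammar, annotated with the values of $\delta$. By distributivity, the sums $\sum_S\widehat{(A,S)}$ form a prefixpoint of the original grammar. Therefore $\vdash e\le\sum_S\widehat{(A_0,S)}$.

Now take the claims $(A,S)\le P$ for all $P\in S$, with trivial contexts. By the definition of $\delta$, each claim has, for each rule, a premise provable from $H$, with $D=s$. Contextual induction proves all the claims. Finally, each $S$ paired with $A_0$ contains some $P$ with $H\vdash P\le f$. ∎

## B Proofs for Section 5 (Completeness)

*Proof of Lemma 5.2.* For the first inequation, take the claims $F_\sigma(M_\sigma,\hat B)\le\hat A$ for all shapes. For the two rules in (5), equations (3) and (4) give
$$F_\sigma(s^i(\vec x_{\ne i}),\hat B)\equiv s(\dots,\hat B,\dots),$$
$$F_{\sigma\tau}(s^i(\vec x_{\ne i})\odot y,\hat B)\equiv s(\dots,F_\tau(y,\hat B),\dots),$$
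with the displayed argument in position $i$. In both cases the premise is $s(\hat A_1,\dots,\hat A_m)\le\hat A$, which holds by the rule underlying the step.

For the second inequation, take the claims $M_\sigma\odot\hat M_\rho\le\hat M_{\sigma\rho}$. For the first rule in (5), the premise is $s^i((\hat A_j)_{j\ne i})\odot\hat M_\rho\le\hat M_{\sigma\rho}$. For the second rule, associativity of $\odot$ gives the premise $s^i((\hat A_j)_{j\ne i})\odot\hat M_{\tau\rho}\le\hat M_{\sigma\tau\rho}$. Both hold by (5). ∎

*Proof of Lemma 5.3.* We use induction on the size of $p$. Let $\alpha$ be its root. If some $p_j$ equals $p$, then $r=1$ and we take the identity.

Suppose that $\alpha\in p_j\ne p$. Then $p_j$ has a hole, and $p'=p\setminus p_j$ is a smaller piece containing the other given pieces. If $p$ is a subtree, then $G_p=F_\sigma(G_{p_j},G_{p'})$, where $\sigma$ is the shape of $p_j$. Otherwise $G_p=G_{p_j}\odot G_{p'}$. Apply the induction hypothesis to $p'$, and then Lemma 5.2.

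Suppose finally that $\alpha$ belongs to no $p_j$, so it is not a letter leaf. Removing $\alpha$ splits $p$ into smaller pieces, and each $p_j$ lies in one of them. Apply the induction hypothesis to each. Conclude with the rule at $\alpha$ if $p$ is a subtree, and with the appropriate rule in (5) otherwise. ∎

*Proof of Lemma 5.4.* For a set $U$ of nodes, let $\partial U$ count the tree edges with exactly one end in $U$. We use the standard cut inequalities
$$\partial(U\cap U')+\partial(U\cup U')\le\partial U+\partial U',$$
$$\partial(U\setminus U')+\partial(U'\setminus U)\le\partial U+\partial U'.$$
Among the sets $U$ with $U\cap V_t=J$, choose $U_J$ minimising first $\partial U$ and then $|U|$. Thus $\partial U_J$ is the alternation of $J$.

If $J\subseteq J'$, then $U_J\cap U_{J'}$ and $U_J\cup U_{J'}$ are candidates for $J$ and $J'$ respectively. The first inequality and minimality give $U_J\subseteq U_{J'}$. If $J\cap J'=\emptyset$, the two differences are candidates, and the second inequality gives $U_J\cap U_{J'}=\emptyset$.

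Let $\mathcal F(J)$ consist of the maximal pieces contained in $U_J$. They cover $J$, since every leaf is a piece.

They are disjoint because the union of two intersecting pieces is a piece. To see this, write the pieces as $T_\alpha\setminus B$ and $T_\gamma\setminus B'$, where $B$ and $B'$ are subtrees or empty. By symmetry, assume that $\gamma$ lies in the first piece. Either $B$ is disjoint from $T_\gamma$, and the union is the first piece, or $B\subseteq T_\gamma$, and the union is $T_\alpha\setminus(B\cap B')$. Properties 1 and 2 follow.

For property 3, mark the root and the ends of the edges leaving $U_J$, and close the marked set under least common ancestors. At most $4n+1$ nodes are marked. Removing them leaves at most $d(4n+1)$ components. Each component is a piece, and it is either contained in $U_J$ or disjoint from it. Every maximal piece therefore contains a marked node or a whole component, which gives the bound. ∎

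## C Proofs for Section 6 (Examples)

*Proof of Proposition 6.1.* Let $u$ have width at most $k$ and value in $[\![f]\!]$. If this graph is empty, there is nothing to separate. Otherwise order its vertices as the leaves of $u$, from left to right, and let $t$ be the term given by the parser.

Fix a subterm $v$ of $u$. Colour the vertices in $V_v$ as in the value of $v$. Colour every other vertex by its links to these colour classes, and by whether it precedes or follows the interval $V_v$. This uses boundedly many colours, which determine all links and order comparisons between the two sides.

By the Feferman–Vaught theorem for CMSO [7, Chapter 5], the vertices of each side fall into boundedly many types with the following property. For $x$ and $y$ on opposite sides, the truth of each $\varphi_{ij}(x,y,\vec Z)$ depends only on their types. The bound depends only on $k$ and the formulas.

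Place each node $(x,i)$ of $t$ on the side of $x$. If $(y,j)$ has a child on the opposite side, then $y$ is the only vertex of its side and type, since any other would give that child a second parent. So boundedly many nodes have such a child. The arities in $f$ are bounded, so boundedly many edges of $t$ join the two sides. Deleting them separates $V_v$ from its complement. ∎

For Theorem 6.3, consider a finite family $(S_x)_{x\in V}$ of subspaces of a finite-dimensional vector space over $\mathbb F_2$. Put $S_J=\sum_{x\in J}S_x$ and $\kappa(J)=\dim(S_J\cap S_{V\setminus J})$.

A *decomposition* is a rooted binary tree with leaf set $V$. Its *width* is the maximum of $\kappa$ over the leaf sets of its subtrees. A *factor* is such a leaf set, or the difference of two nested ones.

**Lemma C.1** (Dealternation lemma for subspace arrangements [16]). *There is a function $\beta$ such that for every decomposition $T$ of width at most $\ell$, there is a decomposition $T'$ of minimum width in which the leaf set of each subtree of $T$ is a disjoint union of at most $\beta(\ell)$ factors.*

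*Proof of Theorem 6.3.* Let $L$ be the given language, of sort $K$, and let $G\in L$ have vertex set $V$. Let $S_x\subseteq\mathbb F_2^V$ be spanned by the unit vector of $x$ and, for each possible link, the characteristic vector of the vertices to which $x$ has that link.

Let $r(J)$ be the dimension of the projection of $S_J$ onto the coordinates outside $J$. Then $\dim S_J=|J|+r(J)$, so
$$\kappa(J)=r(J)+r(V\setminus J).$$
Let $\nu(J)$ count the $J$-twin classes, and put $q=|\Lambda|^2$. The definitions give
$$r(J)\le q\,\nu(J),\qquad\nu(J)\le|K|\,2^{q\,r(J)},\qquad\nu(V\setminus J)\le|K|\,q^{\nu(J)}.$$
Thus $\kappa$ and $\nu$ are bounded in terms of each other.

A term of width at most $k$ gives a decomposition, by deleting the subterms without vertices and making the tree binary. Each leaf set is a union of at most $k$ sets $V_v$, so it has at most $k^2$ twin classes. The width of this decomposition is therefore bounded in terms of $k$.

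Conversely, a decomposition gives a term with the same tree, up to a final recolouring, by applying Lemma 5.1 to the coarsest views of its leaf sets. The width of this term is bounded in terms of the width of the decomposition. Since $L$ has bounded clique-width, there is a $k_0$ such that every minimum-width decomposition of a graph in $L$ gives a term of width at most $k_0$.

The terms of width at most $k_0$ with value in $L$ form a regular tree language, by Courcelle's recognisability theorem [7, Chapter 5]. Let $f$ denote it, so that $[\![f]\!]=L$.

Let $u$ be a term of width at most $k$ with value in $L$. We may assume that it has at least two vertices. Apply Lemma C.1 to its decomposition, whose width $\ell$ is bounded in terms of $k$. The resulting decomposition gives a term of $f$. Each factor is separated from its complement by deleting at most two edges, so this term $2\beta(\ell)$-matches $u$. Hence $f$ has bounded alternation, and Theorem 4.4 gives the last assertion. ∎
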